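\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\zpq}{z_{pq}}
\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\title{Nearly Optimal Relaxations of the Pooling Problem\\ with a Fixed Number of Attributes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to logarithmic factors, how strong a tractable relaxation of the pooling problem can be when the number of attributes is fixed. Let $\Delta$ be the largest number of outputs fed by one pool. For one attribute we construct a linear program of polynomial size whose bound is within a factor $O(\sqrt{\Delta})$ of the optimal profit, and we round its solution to a feasible flow with the same guarantee. The best previous guarantee was the number of outputs, and the gap of the $pq$-relaxation can approach $\Delta$ even after all inequalities valid for a single output are added. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every polynomial-time bound for one attribute has gap $\Omega(\sqrt{\Delta}/\log^{3/2}\Delta)$. For any fixed number of attributes greater than one, the gap must be $\Omega(\Delta/\log^2\Delta)$, and the $pq$-relaxation already achieves $O(\Delta)$.
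\end{abstract}

\section{Introduction}\label{sec:intro}

In the pooling problem, introduced by Haverly \cite{haverly}, raw materials flow from inputs to pools and from pools to outputs. Each output has specifications on the attributes of its blend, and the goal is to maximize profit. A pool must send the same mixture to all of its outputs, which makes the problem nonconvex. Global solvers therefore depend on convex relaxations. The standard one is the $pq$-relaxation, and much effort has gone into strengthening it.

Our aim is to find out how far this effort can go. We measure a relaxation by its \emph{gap}, the worst-case ratio between its bound and the optimal profit. Let $K$ be the number of attributes, $n$ the number of outputs, and $\Delta\le n$ the largest number of outputs adjacent to one pool. The following table gives our answer. Its lower bounds assume $\mathrm{NP}\not\subseteq\mathrm{BPP}$ and hold for all sufficiently large $\Delta$.

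\begin{center}
\begin{tabular}{lll}
\toprule
Attributes & Gap achieved & Gap of any polynomial-time bound\\
\midrule
$K=1$ & $O(\sqrt\Delta)$, by a new linear program & $\Omega(\sqrt\Delta/\log^{3/2}\Delta)$\\
$K\ge2$ & $(K+1)\Delta$, by the $pq$-relaxation & $\Omega(\Delta/\log^{2}\Delta)$\\
\bottomrule
\end{tabular}
\end{center}

Both upper bounds come with randomized rounding algorithms, so the table also describes the approximability of the problem. In particular, pooling with one attribute has an $O(\sqrt n)$-approximation algorithm but no constant-factor approximation algorithm. The upper bounds allow arbitrary arc costs, capacities on all nodes and arcs, and two-sided specifications. The solutions found satisfy every constraint exactly.

The improvement for one attribute rests on an exchange property. Suppose two blends for the same output each mix a low-quality stream with a high-quality stream to meet the same bound. Then the low stream of one and the high stream of the other can be mixed at a comparable profit. This limits how much a relaxation can gain by correlating the pools. The lower bound for two attributes shows that no such improvement is available there.

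The paper proceeds as follows. After a review of earlier work, Section~\ref{sec:form} states the problem and analyzes the $pq$-relaxation. Section~\ref{sec:lp} constructs the new linear program and shows that it gives a valid bound. Section~\ref{sec:gap} proves the three main theorems, and Section~\ref{sec:concl} concludes.

\subsection{Literature Review}

The $pq$-formulation is due to Quesada and Grossmann \cite{qg} and Tawarmalani and Sahinidis \cite{ts}; see \cite{gupte} for a survey of relaxations. Luedtke, D'Ambrosio, Linderoth and Schweiger \cite{ldls}, whose paper is our starting point, strengthen it by convexifying a set defined by one output, one pool and one attribute. They propose keeping more inputs or more pools as the next step. Proposition~\ref{prop:single} shows that keeping all of them still leaves a gap of order $\Delta$, as long as the outputs are treated separately. Relaxations based on rank-one substructures are studied in \cite{dks,jk}.

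The problem is strongly NP-hard \cite{ah}, even with one attribute \cite{haugland}. Polynomially solvable cases are listed in \cite{bkr}, and further results on the exact decision problem are reported in \cite{gusev}. The work closest to ours is that of Dey and Gupte \cite{dg}. They prove that the $pq$-relaxation has gap at most $n$, give an $n$-approximation algorithm, and prove hardness within a factor $n^{1-\varepsilon}$. Their reduction uses an unbounded number of attributes. The survey \cite{letsios} lists these as the only known performance bounds, and we know of no later improvement for any fixed $K$. A recent heuristic, together with a polynomial-time test for whether the optimal profit is zero, appears in \cite{xiang}.

We borrow several tools. Our linear program multiplies constraints by indicator variables, as in \cite{sa}. Its rounding uses alterations for packing problems with sparse columns \cite{bkns}. Taking the best of several roundings is familiar from label cover \cite{chk}, and our exchange lemma is related to the planar case of the colorful Carath\'eodory theorem \cite{barany}. The lower bounds start from the 2-to-2 games theorem \cite{dkkms,bks,kms}; the recently announced proof of the Unique Games Conjecture \cite{ugt} is not needed. We use the noise test of \cite{kkmo}, with correlation inverse logarithmic in the alphabet size (see also \cite{mnt}), and degree reduction by sampling \cite{trevisan,lm}. Lemma~\ref{lem:csp}(b) is a variant of known results on equations in two variables \cite{kkmo,owz}.

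\medskip\noindent\textbf{Notation.} We write $[R]=\{0,\dots,R-1\}$, and logarithms are to base two. The indicator of an event $E$ is $\one[E]$. Randomized algorithms may sample from explicitly given rational distributions.

\section{Mathematical Formulation and Relaxation}\label{sec:form}

An instance has inputs $I$, pools $L$ and outputs $J$, with arcs from inputs to pools and from pools to outputs. An arc that goes directly from an input to an output is modeled by inserting a pool on it. We call the nodes and arcs \emph{elements}, and each element $e$ has a capacity $C_e>0$. Input $i$ has a quality vector $\lambda_i\in\mathbb{Q}^K$, and output $j$ has bounds $\lo_j\le\hi_j$ in $\mathbb{Q}^K$. Arc $(i,\ell)$ has unit cost $c_{i\ell}$ and arc $(\ell,j)$ has unit revenue $r_{\ell j}$, both of arbitrary sign. All data are rational.

Let $w_{i\ell j}$ be the flow on the path $(i,\ell,j)$, and let $x_{\ell j}$ be the flow on arc $(\ell,j)$. The \emph{composition} $q_\ell$ of pool $\ell$ lies in the simplex $S_\ell$ of probability vectors on the inputs of $\ell$. The pooling problem is
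\begin{subequations}
\begin{align}
z^*=\max\ & \sum_{(i,\ell,j)} (r_{\ell j}-c_{i\ell})\,w_{i\ell j}\notag\\
\text{s.t. }& \sum_{(i,\ell,j)\text{ through }e} w_{i\ell j}\le C_e &&\text{for all elements }e,\label{eq:cap}\\
& \lo_j\sum_{i,\ell}w_{i\ell j}\le\sum_{i,\ell}\lambda_i w_{i\ell j}\le\hi_j\sum_{i,\ell}w_{i\ell j} &&\text{for all }j\in J,\label{eq:qual}\\
& w_{i\ell j}=q_{i\ell}x_{\ell j},\quad q_\ell\in S_\ell,\quad x_{\ell j}\ge0 &&\text{for all paths }(i,\ell,j).\label{eq:bil}
\end{align}
\end{subequations}
The $pq$-relaxation replaces the bilinear equations by their McCormick inequalities together with $\sum_i w_{i\ell j}=x_{\ell j}$ and $\sum_j w_{i\ell j}\le C_\ell q_{i\ell}$. Its value is denoted by $\zpq$.

A \emph{blend} for output $j$ is a nonzero vector $w\ge0$ that is supported on paths ending at $j$ and satisfies \eqref{eq:qual}. At each pool $\ell$ that it uses, a blend has a composition $q$, obtained by normalizing $(w_{i\ell j})_i$, and a quality $\sum_i\lambda_iq_i$. When $K=1$, two kinds of blend are basic. A \emph{single} uses one pool. A \emph{pair} uses a \emph{low} pool of quality $t$ and a \emph{high} pool of quality $t'$, with flows $x$ and $x'$ such that
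\begin{equation}\label{eq:pair}
t<\kappa<t',\qquad x(\kappa-t)=x'(t'-\kappa)\qquad\text{for some }\kappa\in\{\lo_j,\hi_j\}.
\end{equation}

\begin{lemma}\label{lem:split}
Every blend is a sum of blends that each use at most $K+1$ pools and have the original compositions at those pools. If $K=1$, the terms can be taken to be singles and pairs.
\end{lemma}
\begin{proof}
Fix the compositions. The feasible vectors $(x_{\ell j})_\ell$ of total flow one form a polytope, namely a simplex intersected with $K$ slabs. Each vertex lies in a face of the simplex of dimension at most $K$. If $K=1$, a vertex interior to an edge of the simplex lies on a boundary of the slab that does not contain this edge. This gives \eqref{eq:pair}.
\end{proof}

\begin{lemma}\label{lem:merge}
Let a sum of blends satisfy \eqref{eq:cap}. Suppose that, for each pool, the blends using it either all have the same quality there or all go to the same output. Then there is a feasible solution with the same profit.
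\end{lemma}
\begin{proof}
Keep all arc flows, and let $q_\ell$ be the proportions of the total inflow of $\ell$. The profit and \eqref{eq:cap} depend only on the arc flows. In either case the amount of each attribute sent along $(\ell,j)$ is unchanged, so \eqref{eq:qual} holds.
\end{proof}

The next bound is a local version of the argument of Dey and Gupte \cite{dg}.

\begin{proposition}\label{prop:pq}
For every $K$, $\zpq\le(K+1)\Delta\, z^*$. A feasible solution of expected profit at least $\zpq/((K+1)\Delta)$ can be found in polynomial time.
\end{proposition}
\begin{proof}
An optimal $w$ of the relaxation is a sum of blends. Split them by Lemma~\ref{lem:split} and discard the terms of nonpositive profit. Order the outputs uniformly at random. Keep a blend for $j$ if $j$ precedes all other outputs adjacent to the pools of that blend. There are at most $(K+1)(\Delta-1)$ such outputs, so the blend is kept with probability at least $1/((K+1)\Delta)$. Each pool now serves at most one output, and Lemma~\ref{lem:merge} applies.
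\end{proof}

Let $T_j$ be the set of feasible values of $q$ and the flows to $j$ when all other outputs are deleted. The inequalities of \cite{ldls}, and those that would come from the extensions proposed there, are valid for the sets $\conv(T_j)$.

\begin{proposition}\label{prop:single}
Add to the $pq$-relaxation all inequalities valid for the sets $\conv(T_j)$, $j\in J$. For every $\Delta$, the gap can still be arbitrarily close to $\Delta$, even with one attribute, one pool and two inputs.
\end{proposition}
\begin{proof}
Let $0<\eta\le1/(2\Delta)$. One input has quality $0$ and cost $1$, and the other has quality $1$ and cost $0$. Output $j\in\{1,\dots,\Delta\}$ has bounds $0$ and $\hi_j=\frac12+j\eta$, capacity $1/\eta$, and revenue $1-\hi_j+\eta$. All other capacities are $2\Delta/\eta$. If the pool has quality $t$, the unit profit at $j$ is $\eta-(\hi_j-t)$. Thus $j$ can be served profitably only if $t\in(\hi_j-\eta,\hi_j]$. These intervals are disjoint, so $z^*=1$.

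For each $j$, combine the point of $T_j$ with $t=\hi_j$ and full flow, at weight $1/(2\hi_j)$, with the point that has $t=0$ and no flow. Every combination has $q=(\frac12,\frac12)$, and together they satisfy the constraints of the $pq$-relaxation. Their profit is $\sum_j1/(2\hi_j)$, which tends to $\Delta$ as $\eta\to0$.
\end{proof}

\section{A Strong Linear Relaxation}\label{sec:lp}

In this section $K=1$. We describe the state of a pool by its quality and unit cost. A \emph{label} of pool $\ell$ is a point $\alpha=(t_\alpha,c_\alpha)$ for which the polytope
\[
Q_\alpha=\Bigl\{q\in S_\ell:\ \sum_i\lambda_iq_i=t_\alpha,\ \ \sum_ic_{i\ell}q_i\le c_\alpha\Bigr\}
\]
is nonempty. Let each pool have a finite set $\Lambda_\ell$ of labels, and regard labels of different pools as distinct. A blend is \emph{labeled} by choosing, at each pool it uses, a label $\alpha$ such that its composition lies in $Q_\alpha$. Its \emph{nominal profit} is computed by charging $c_\alpha$ per unit of flow through that pool. The nominal profit never exceeds the true profit.

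A \emph{column} is a labeled single or pair that has nominal profit one and whose compositions are vertices of the corresponding polytopes $Q_\alpha$. Such a vertex has at most three positive coordinates. This has two consequences. First, the columns can be listed in time polynomial in the size of the instance and the label sets. Second, a column meets at most $17$ elements: one output, two pools, six inputs and eight arcs.

Write $b\ni\alpha$ if column $b$ carries label $\alpha$. Let $A_{eb}$ be the flow of $b$ through element $e$, divided by $C_e$. Our linear program is
\begin{subequations}\label{eq:lp}
\begin{align}
z_\Lambda=\max\ &\sum_b f_b\notag\\
\text{s.t. }&\sum_bA_{eb}f_b\le1&&\text{for all elements }e,\label{eq:lp1}\\
&\sum_{b\ni\alpha}A_{eb}f_b\le y_\alpha&&\text{for all elements $e$ and labels }\alpha,\label{eq:lp2}\\
&\sum_{\alpha\in\Lambda_\ell}y_\alpha\le1&&\text{for all }\ell\in L,\qquad f,y\ge0.\label{eq:lp3}
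\end{align}
\end{subequations}
One should think of $y_\alpha$ as the probability that a pool takes label $\alpha$. Constraint \eqref{eq:lp2} says that, conditional on this event, the columns carrying $\alpha$ respect all capacities, including those used by their other pools.

We always have $z_\Lambda\le\zpq$. To see this, fix a pool. For each of its labels with $y_\alpha>0$, aggregate the flow of the columns carrying $\alpha$ into an average composition $q^\alpha\in Q_\alpha$ and an outflow vector $x^\alpha$. By \eqref{eq:lp2}, $x^\alpha/y_\alpha$ respects the capacities of the pool and its outgoing arcs. Give the resulting solution of \eqref{eq:bil} weight $y_\alpha$, and put the remaining weight on a solution with no flow. This convex combination satisfies the constraints that replace \eqref{eq:bil}, and it has the same arc flows and attribute amounts as $\sum_bf_bb$.

\subsection{Validity of the Bound}

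Profit margins can be tiny compared with costs, so moving each pool to a nearby label may destroy all profit. We instead round the pools at random, in a way that preserves the expected flow on every path.

\begin{theorem}\label{thm:valid}
For every $\varepsilon\in(0,1)$, label sets with $z_\Lambda\ge(1-\varepsilon)z^*$ can be computed in time polynomial in $1/\varepsilon$ and the encoding length of the instance.
\end{theorem}

It suffices to obtain the factor $1-7\varepsilon$ when $1/\varepsilon\ge8$ is an integer. For a finite set $V\subset\mathbb{Q}$ and a number $\delta_0>0$, define the grid
\[
\G(V)=V\cup\{v\pm\delta_0(1+\varepsilon)^k:\ v\in V,\ 0\le k\le k_V\},
\]
where $k_V$ is the least positive integer with $\delta_0(1+\varepsilon)^{k_V}\ge\max V-\min V$.

\begin{lemma}\label{lem:grid}
Let $\mu$ be a probability vector on finitely many indices $i$ that have values $v_i\in V$. Let $t=\sum_i\mu_iv_i$, and suppose that $d=\dist(t,V)$ is either zero or at least $\delta_0$. Then there is a random probability vector $\tilde\mu$ with $\E\tilde\mu=\mu$ and $\tilde\mu\le(1+2\varepsilon)\mu$, such that $\tilde t=\sum_i\tilde\mu_iv_i$ lies in $\G(V)$ and $|\tilde t-t|\le\varepsilon d$.
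\end{lemma}
\begin{proof}
If $d=0$, take $\tilde\mu=\mu$. Otherwise $t$ lies between two grid points at distance at most $\varepsilon d$ from each other. Let $\tilde t$ be one of them, chosen at random so that $\E\tilde t=t$. Put $h_i=\one[v_i>t]-\sum_{k:v_k>t}\mu_k$. Then $|h_i|\le1$, $\sum_i\mu_ih_i=0$, and
\[
D:=\sum_i\mu_ih_iv_i=\sum_{i:v_i>t}\mu_i(v_i-t)=\frac12\sum_i\mu_i|v_i-t|\ge\frac d2 .
\]
The vector $\tilde\mu_i=\mu_i\bigl(1+h_i(\tilde t-t)/D\bigr)$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:valid}]
We may assume $\zpq>0$. Let $\Sigma$ consist of $0$, $1$, all input qualities and all output bounds. Let $g$ be the least distance between distinct points of $\Sigma$. Put $p=\max|r_{\ell j}-c_{i\ell}|$ over all paths and $W=\sum_jC_j$, and set
\[
\delta=\min\Bigl\{\varepsilon,\frac{\varepsilon\zpq}{12\Delta pW}\Bigr\},\qquad \delta_0=\min\{g,p\}\,\delta^{|L|+1}.
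\]
By Proposition~\ref{prop:pq}, $6\delta pW\le\varepsilon z^*$.

For $t\in\G(\Sigma)$, let $P_{\ell,t}$ be the polytope of compositions of pool $\ell$ with quality $t$. Its vertices have at most two positive coordinates. If it is nonempty, let $V_{\ell,t}$ be the set of unit costs of its vertices. We let $\Lambda_\ell$ consist of all labels $(t,c)$ with $t\in\G(\Sigma)$ and $c\in\G(V_{\ell,t})$. These sets can be computed within the stated time.

Take an optimal solution, with compositions $q_\ell$ and qualities $t_\ell$. Split it into singles and pairs by Lemma~\ref{lem:split}. We transform it in four steps.

\emph{Step 1: Removing very small distances.} For some $k\in\{1,\dots,|L|+1\}$, none of the numbers $\dist(t_\ell,\Sigma)$ lies in $(g\delta^{k+1},g\delta^k]$. Consider a pool with $0<\dist(t_\ell,\Sigma)\le g\delta^{k+1}$, and let $\kappa\in\Sigma$ be the nearest point. By symmetry assume $t_\ell>\kappa$. Remove mass from the coordinates of $q_\ell$ with $\lambda_i>\kappa$ until $\sum_iq_{i\ell}(\lambda_i-\kappa)=0$, and renormalize. These coordinates have $\lambda_i-\kappa\ge g$, so at most $\delta^2$ mass is removed. Hence $q_\ell$ moves by at most $2\delta^2$ in the $1$-norm, and no coordinate grows by a factor greater than $1/(1-\delta^2)$. Do this for all such pools.

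Now consider the distance between any pool quality and any point of $\Sigma$. Either it was at most $g\delta^{k+1}$ and is now zero, or it exceeded $g\delta^k$ and has changed by a factor in $[1-\delta,1+\delta]$. No quality has crossed a point of $\Sigma$, so the singles remain blends. We repair each pair according to its two distances in \eqref{eq:pair}.
\begin{itemize}
\item If both are now zero, regard the pair as two singles.
\item If exactly one is now zero, the flow from the other pool is at most $\delta$ times the flow of the pair. Delete that flow, which leaves a single.
\item If neither is zero, restore \eqref{eq:pair} by multiplying one of the two flows by a factor in $[1-2\delta,1]$.
\end{itemize}
The total flow is at most $W$, so this step loses at most $2\delta^2pW+2\delta pW\le4\delta pW$ in profit. Every $\dist(t_\ell,\Sigma)$ is now zero or at least $\delta_0$.

\emph{Step 2: Rounding the pools.} Treat the pools independently. Apply Lemma~\ref{lem:grid} to $q_\ell$ with $V=\Sigma$, obtaining a composition of quality $\tilde t_\ell\in\G(\Sigma)$. Write it as a convex combination $\mu$ of the vertices of $P_{\ell,\tilde t_\ell}$. If its unit cost is at distance less than $\delta_0$ from some $v\in V_{\ell,\tilde t_\ell}$, keep the composition and give it the label $(\tilde t_\ell,v+\delta_0)$. Otherwise apply Lemma~\ref{lem:grid} to $\mu$, with the vertex costs as values, and label the result by its quality and cost.

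In both cases we obtain a labeled composition $\tilde q_\ell$ of quality $\tilde t_\ell$, with $\E\tilde q_\ell=q_\ell$ and $\tilde q_\ell\le(1+2\varepsilon)^2q_\ell$. Its label overstates its unit cost by at most $2\delta_0$.

\emph{Step 3: Adjusting the flows.} Since $|\tilde t_\ell-t_\ell|\le\varepsilon\dist(t_\ell,\Sigma)$, no quality crosses a bound, and each single can keep its flow. For a pair as in \eqref{eq:pair}, use the flows
\[
\tilde x=x\,\frac{\tilde t'-\kappa}{t'-\kappa},\qquad \tilde x'=x'\,\frac{\kappa-\tilde t}{\kappa-t}.
\]
They satisfy \eqref{eq:pair} for the new qualities, and both fractions lie in $[1-\varepsilon,1+\varepsilon]$. Each fraction has expectation one and is independent of the composition that it multiplies. So Steps 2 and 3 preserve every path flow in expectation, and hence also the true profit.

Over Steps 1 to 3, no path flow grows by a factor greater than $\Gamma=(1+\varepsilon)(1+2\varepsilon)^2/(1-\delta^2)$, and $1/\Gamma\ge1-6\varepsilon$. Divide all flows by $\Gamma$. Then \eqref{eq:cap} holds in every outcome, and some outcome has nominal profit at least
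\[
\frac{z^*-4\delta pW}{\Gamma}-2\delta_0W\ \ge\ (1-6\varepsilon)z^*-6\delta pW\ \ge\ (1-7\varepsilon)z^*.
\]

\emph{Step 4: Passing to columns.} In this outcome each pool has one label $\alpha$. Write its composition as a convex combination of the vertices of $Q_\alpha$, and split each blend accordingly. For a pair, use the product of the two combinations. Discard the terms of nonpositive nominal profit. What remains has the form $\sum_bf_bb$. Together with the indicator vector $y$ of the chosen labels, $f$ is feasible for \eqref{eq:lp}.
\end{proof}

\section{Gap Analysis}\label{sec:gap}

We now show that \eqref{eq:lp} has gap $O(\sqrt\Delta)$, and that neither this bound nor Proposition~\ref{prop:pq} can be improved by much. An algorithm \emph{estimates $z^*$ within a factor $\varrho$} if, with probability at least $2/3$, it returns a number in $[z^*,\varrho z^*]$. Any tractable relaxation with gap $\varrho$ gives such an algorithm. So does any $(\varrho/2)$-approximation algorithm, after repetition if it is randomized.

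We first state the three theorems and derive them from lemmas, which are proved in the subsections that follow. Table~\ref{tab:lemmas} shows where each lemma is used.

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\toprule
Result & Content & Used for\\
\midrule
Lemmas~\ref{lem:scale}--\ref{lem:light} & Rounding of \eqref{eq:lp} & Theorem~\ref{thm:upper}\\
Lemmas~\ref{lem:csp} and \ref{lem:sparse} & Hard sparse constraint systems & Theorems~\ref{thm:lower1} and \ref{thm:lower2}\\
Lemma~\ref{lem:gad1} & Encoding with one attribute & Theorem~\ref{thm:lower1}\\
Lemma~\ref{lem:gad2} & Encoding with two attributes & Theorem~\ref{thm:lower2}\\
\bottomrule
\end{tabular}
\caption{The lemmas behind the main theorems.}\label{tab:lemmas}
\end{table}

\begin{theorem}\label{thm:upper}
Let $K=1$. There is an absolute constant $C$ and a randomized polynomial-time algorithm that turns an optimal solution of \eqref{eq:lp} into a feasible solution of the pooling problem with expected profit at least $z_\Lambda/(C\sqrt\Delta)$. With the labels of Theorem~\ref{thm:valid},
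\[
z^*\ \le\ \frac{z_\Lambda}{1-\varepsilon}\ \le\ \frac{C\sqrt\Delta}{1-\varepsilon}\,z^*.
\]
\end{theorem}
\begin{proof}
Assume $z_\Lambda>0$. Section~\ref{sec:round} divides the columns into singles, heavy pairs and light pairs. Let $z_s$, $z_h$ and $z_l$ be their contributions to $z_\Lambda$. Lemmas~\ref{lem:singles}, \ref{lem:heavy} and \ref{lem:light} give feasible solutions with expected profits at least
\[
\frac{z_s}{34},\qquad\frac{z_h}{1088\sqrt\Delta},\qquad\frac{z_l^2}{13056\sqrt\Delta\,z_\Lambda}.
\]
Either $z_l\ge z_\Lambda/2$, or one of $z_s$ and $z_h$ is at least $z_\Lambda/4$. Returning the best of the three solutions proves the claim with $C=52224$.
\end{proof}

\begin{theorem}\label{thm:lower1}
There is a constant $c>0$ such that the following holds for every sufficiently large fixed $\Delta$. Unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm estimates $z^*$ within a factor $c\sqrt\Delta/\log^{3/2}\Delta$ on instances with one attribute in which every pool feeds at most $\Delta$ outputs. This remains true if there are only upper quality bounds and each output is adjacent to two pools.
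\end{theorem}
\begin{proof}
Let $R$ be a large power of two. Apply Lemma~\ref{lem:csp}(a), then Lemma~\ref{lem:sparse} with $\gamma=5/R^2$, then Lemma~\ref{lem:gad1}. This maps a Boolean formula to a pooling instance in which every pool feeds at most $200h=O(R^2\log R)$ outputs. With probability at least $0.9$,
\[
z^*\ge\frac{hN}{12R\log R}\ \text{ if the formula is satisfiable},\qquad z^*\le\frac{10hN}{R^2}\ \text{ otherwise}.
\]
An estimate within any factor smaller than $R/(120\log R)$ separates the two cases, and its error probability can be reduced by taking medians. Choose $R$ as large as possible subject to $200h\le\Delta$. Then $R=\Theta(\sqrt{\Delta/\log\Delta})$.
\end{proof}

\begin{theorem}\label{thm:lower2}
For every $K\ge2$, Theorem~\ref{thm:lower1} holds for instances with $K$ attributes with the larger factor $c\,\Delta/\log^2\Delta$. Here one may also require that each pool has two inputs and that costs and revenues depend only on the input and the output, respectively.
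\end{theorem}
\begin{proof}
Attributes that are identically zero can be added, so let $K=2$. Apply Lemma~\ref{lem:csp}(b), then Lemma~\ref{lem:sparse} with $\gamma=5/R$, then Lemma~\ref{lem:gad2}. Every pool feeds at most $200h=O(R\log R)$ outputs. The two cases now give $z^*\ge hN/(24\log R)$ and $z^*\le20hN/R$. Their ratio is $R/(480\log R)$, and we can take $R=\Theta(\Delta/\log\Delta)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{sec:round}

Fix an optimal solution $(f,y)$ of \eqref{eq:lp}. Discard the columns with $f_b=0$ and the labels with $y_\alpha=0$. By \eqref{eq:lp2}, no remaining column carries a discarded label. Each of our three roundings runs a random family of blends and then restores the capacities with the next lemma.

\begin{lemma}\label{lem:scale}
Let $B_1,B_2,\dots$ be finitely many labeled blends with positive nominal profits $P_k$, each meeting at most $17$ elements. Suppose $B_k$ is run when an event $E_k$ of positive probability occurs. Let $X_e$ be the total flow through $e$ of the blends that are run, divided by $C_e$. Assume $\E[X_e\mid E_k]\le\Gamma$ for all $e$ and $k$. Divide each blend that is run by the largest $X_e$ among the elements it meets. The resulting sum satisfies \eqref{eq:cap} and has expected profit at least $\sum_k\Pr(E_k)P_k/(17\Gamma)$.
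\end{lemma}
\begin{proof}
Every blend through $e$ is divided by at least $X_e$, so \eqref{eq:cap} holds. Given $E_k$, the divisor of $B_k$ has expectation at most $17\Gamma$. By Jensen's inequality, its reciprocal has expectation at least $1/(17\Gamma)$.
\end{proof}

To \emph{draw labels} means that each pool $\ell$ independently takes label $\alpha\in\Lambda_\ell$ with probability $y_\alpha$, and no label with the remaining probability. Put $Z_\alpha=\one[\alpha\text{ is drawn}]/y_\alpha$. For any labels $\alpha$ and $\alpha_0$,
\begin{equation}\label{eq:Z}
\E[Z_\alpha\mid\alpha_0\text{ is drawn}]\le1+\frac{\one[\alpha=\alpha_0]}{y_{\alpha_0}}.
\end{equation}

\begin{lemma}\label{lem:singles}
A feasible solution of expected profit at least $z_s/34$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Draw labels. For each single $b$ whose label $\alpha$ is drawn, run $(f_b/y_\alpha)\,b$. The expected nominal profit is $z_s$. By \eqref{eq:Z}, \eqref{eq:lp1} and \eqref{eq:lp2}, Lemma~\ref{lem:scale} applies with $\Gamma=2$. Each pool is used with only one label, so Lemma~\ref{lem:merge} gives a feasible solution.
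\end{proof}

A \emph{market} $M$ is the set of all pair columns with a given output $j$ and a given bound $\kappa$ in \eqref{eq:pair}. Each output has at most two markets. For a nonempty market put $\Phi_M=\sum_{b\in M}f_b$, and let $\tau=1/\lceil\sqrt\Delta\,\rceil$. A label $\alpha$ is \emph{heavy in $M$} if
\[
\sum_{b\in M,\ b\ni\alpha}f_b>\frac{\Phi_M}{\tau}\,y_\alpha .
\]
A column of $M$ is \emph{heavy} if it carries a label that is heavy in $M$, and \emph{light} otherwise. Heavy columns earn their profit in a rare event. We can therefore scale them up and serve only a few markets.

\begin{lemma}\label{lem:heavy}
A feasible solution of expected profit at least $z_h/(1088\sqrt\Delta)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Each column carries two labels, so the labels heavy in $M$ satisfy $\sum_\alpha y_\alpha\le2\tau$. Summing \eqref{eq:lp2} over these labels gives
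\begin{equation}\label{eq:heavy}
\sum_{b\in M\text{ heavy}}A_{eb}\,\frac{f_b}{2\tau}\le1\qquad\text{for all elements }e.
\end{equation}
Select each market independently with probability $\theta=1/(8\Delta)$. For a heavy column $b\in M$, let $E_b$ be the event that $M$ is selected and that no other market of an output adjacent to a pool of $b$ is selected. When $E_b$ occurs, run $(f_b/2\tau)\,b$. At most $4\Delta$ markets must be avoided, so $\Pr(E_b)\ge\theta(1-4\Delta\theta)=1/(16\Delta)$.

Given $E_b$, every other market is selected with probability at most $\theta$. By \eqref{eq:heavy} and \eqref{eq:lp1}, $\E[X_e\mid E_b]\le1+\theta/(2\tau)\le2$. Lemma~\ref{lem:scale} yields expected profit at least $z_h/(34\cdot32\,\tau\Delta)$, and $\tau\Delta\le\sqrt\Delta$. Each pool serves at most one output, so Lemma~\ref{lem:merge} applies.
\end{proof}

For light columns we draw labels. The two labels of a column may rarely be drawn together, so we combine halves of different columns. Write a pair column as $b=b^-+b^+$, the flows through its low and high pools, with labels $\alpha(b)$ and $\beta(b)$. Split $A_{eb}=A^-_{eb}+A^+_{eb}$ in the same way. Let $m_b>0$ be the common value of the two sides of the equation in \eqref{eq:pair}, and let $P_b$ be the nominal profit of $b^-$. Define the \emph{price} of $b$ as
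\[
\sigma_b=\frac{P_b-1/2}{m_b}.
\]

\begin{lemma}[Exchange]\label{lem:exchange}
Let $b$ and $b'$ belong to the same market, with $\sigma_b\ge\sigma_{b'}$. Suppose the low pool of $b$ differs from the high pool of $b'$. Put $m=\min\{m_b,m_{b'}\}$. Then
\[
b\otimes b':=\frac{m}{m_b}\,b^-+\frac{m}{m_{b'}}\,(b')^+
\]
is a pair of nominal profit at least $1/2$, and $b\otimes b'\le b^-+(b')^+$.
\end{lemma}
\begin{proof}
Both sides of the equation in \eqref{eq:pair} equal $m$. The nominal profit is
\[
m\Bigl(\frac{P_b}{m_b}+\frac{1-P_{b'}}{m_{b'}}\Bigr)=m\Bigl(\sigma_b-\sigma_{b'}+\frac1{2m_b}+\frac1{2m_{b'}}\Bigr)\ge\frac12 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:light}
A feasible solution of expected profit at least $z_l^2/(13056\sqrt\Delta\,z_\Lambda)$ can be found in polynomial time.
\end{lemma}
\begin{proof}
Put each pool in $L^-$ or $L^+$ by an independent fair coin. Let $\mathcal B_M$ be the set of light columns of $M$ whose low pool is in $L^-$ and whose high pool is in $L^+$. Put $\Psi_M=\sum_{b\in\mathcal B_M}f_b$. For now, fix the partition.

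Draw labels. For every market $M$ and every $(b,b')\in\mathcal B_M\times\mathcal B_M$ with $\sigma_b\ge\sigma_{b'}$, run
\[
\frac{\tau}{\Phi_M}\cdot\frac{f_b\,f_{b'}}{y_{\alpha(b)}\,y_{\beta(b')}}\;(b\otimes b')
\]
if both $\alpha(b)$ and $\beta(b')$ are drawn. This blend meets at most $17$ elements. The two labels belong to different pools, so it is run with probability $y_{\alpha(b)}y_{\beta(b')}$. The sum of $f_bf_{b'}$ over $\sigma_b\ge\sigma_{b'}$ is at least $\Psi_M^2/2$. By Lemma~\ref{lem:exchange}, the expected nominal profit is therefore at least
\begin{equation}\label{eq:lightprofit}
\sum_M\frac{\tau\Psi_M^2}{4\Phi_M}.
\end{equation}

To bound the flow through an element, define
\[
Y_M^-=\frac{\tau}{\Phi_M}\sum_{b\in\mathcal B_M}f_bZ_{\alpha(b)},\qquad Y_M^+=\frac{\tau}{\Phi_M}\sum_{b\in\mathcal B_M}f_bZ_{\beta(b)}.
\]
The last assertion of Lemma~\ref{lem:exchange} gives
\[
X_e\le\sum_M\sum_{b\in\mathcal B_M}f_b\bigl(A^-_{eb}Z_{\alpha(b)}Y_M^++A^+_{eb}Z_{\beta(b)}Y_M^-\bigr).
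\]
Condition on the event $E$ that a given label $\alpha_0$ is drawn in $L^-$ and a given label $\beta_0$ is drawn in $L^+$. The draws in $L^-$ remain independent of those in $L^+$. If some column of $\mathcal B_M$ carries $\beta_0$, then $\beta_0$ is not heavy in $M$. Hence \eqref{eq:Z} gives
\[
\E[Y_M^+\mid E]\le\frac{\tau}{\Phi_M}\Bigl(\Phi_M+\frac{\Phi_M}{\tau}\Bigr)\le2,
\]
and the same holds for $Y_M^-$. Using independence and \eqref{eq:Z} again,
\[
\E[X_e\mid E]\le2\Bigl(\sum_bA_{eb}f_b+\frac1{y_{\alpha_0}}\sum_{b\ni\alpha_0}A_{eb}f_b+\frac1{y_{\beta_0}}\sum_{b\ni\beta_0}A_{eb}f_b\Bigr)\le6 .
\]
Lemmas~\ref{lem:scale} and \ref{lem:merge} now give a feasible solution whose expected profit is at least $1/102$ times \eqref{eq:lightprofit}.

Finally, average over the partition. Let $\Phi'_M$ be the sum of $f_b$ over the light columns of $M$. Then $\E\Psi_M=\Phi'_M/4$, so $\E\Psi_M^2\ge(\Phi'_M)^2/16$. By the Cauchy--Schwarz inequality, $\sum_M(\Phi'_M)^2/\Phi_M\ge z_l^2/z_\Lambda$. The expected profit is thus at least $\tau z_l^2/(6528\,z_\Lambda)$, and $\tau\ge1/(2\sqrt\Delta)$.
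\end{proof}

\subsection{Preliminary Results for the Lower Bounds}

Let $R\ge4$ be a power of two. A \emph{system} has left and right variables with values in $[R]$, and a rational probability distribution on constraints. Each constraint involves one left variable $v$ and one right variable $u$. The \emph{value} of the system, written $\val$, is the largest probability with which an assignment satisfies a random constraint. We use two kinds of system.
\begin{itemize}
\item In an \emph{anchored system}, each right variable $u$ has a fixed type $d(u)\in[R]$. Each constraint has the form ``$v=d(u)$ and $u=s$'' with $s\in[R]$.
\item In a \emph{difference system}, each constraint is an integer equation $v-u=a$ with $a\in[R]$.
\end{itemize}

We need two published results. A \emph{unique game} consists of a probability distribution on the edges $(v,u)$ of a bipartite graph and a permutation $\pi_{vu}$ of $[m]$ for each edge. Its value is the maximum, over maps $\omega$ from the vertices to $[m]$, of the probability that $\omega(u)=\pi_{vu}(\omega(v))$.

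\medskip\noindent\textbf{Fact A} (\cite{dkkms,bks,kms})\textbf{.} \emph{For every $\eta>0$ there are an integer $m$ and a polynomial-time reduction from SAT to unique games over $[m]$ that maps satisfiable formulas to games of value at least $1/3$, and other formulas to games of value at most $\eta$.}

\medskip
For $F:[R]^m\to[0,1]$, let $I_i^{\le k}(F)$ be the sum of the squared Fourier coefficients of $F$ on $\mathbb{Z}_R^m$ over the characters that depend on coordinate $i$ and on at most $k$ coordinates in all. Parseval's identity gives $\sum_iI_i^{\le k}(F)\le k$. These influences are unchanged by translations of the argument and are permuted by permutations of its coordinates. A \emph{$\rho$-correlated copy} of $\bz\in[R]^m$ keeps each coordinate independently with probability $\rho$ and otherwise replaces it by a uniform value.

\medskip\noindent\textbf{Fact B.} \emph{For all $R$, $\rho\in(0,1)$ and $\varepsilon>0$ there are $\delta>0$ and $k$ with the following property. If $F,G:[R]^m\to[0,1]$ satisfy $\min\{I_i^{\le k}(F),I_i^{\le k}(G)\}<\delta$ for all $i$, then}
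\[
\E[F(\by)G(\bz)]\le(\E F\cdot\E G)^{1/(1+\rho)}+\varepsilon,
\]
\emph{where $\bz$ is uniform and $\by$ is a $\rho$-correlated copy of $\bz$.}

\medskip
Indeed, \cite[Theorem~3.1]{dmr} bounds the left side by $\varepsilon$ plus the probability that two $\rho$-correlated Gaussians lie in half-lines of measures $\E F$ and $\E G$. That probability is at most $(\E F\cdot\E G)^{1/(1+\rho)}$ by Gaussian hypercontractivity \cite[Chapter~11]{odonnell}.

\begin{lemma}\label{lem:csp}
For every fixed $R$ there are polynomial-time reductions from SAT to
\begin{enumerate}
\item[(a)] anchored systems, with $\val\ge1/(3R\log R)$ for satisfiable formulas and $\val\le5/R^2$ otherwise;
\item[(b)] difference systems, with $\val\ge1/(6\log R)$ for satisfiable formulas and $\val\le5/R$ otherwise.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\rho=1/\log R$ and $\varepsilon=1/(2R^2)$, and take $\delta$ and $k$ from Fact~B. Apply Fact~A with $\eta=\varepsilon\delta^2/(R^3k^2)$. Sample an edge $(v,u)$ of the game, and independent uniform $d,s\in[R]$ and $\bx\in[R]^m$. Put
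\[
a=(d-s)\bmod R,\qquad \bz_i=(\bx_{\pi_{vu}(i)}+a)\bmod R,
\]
and let $\by$ be a $\rho$-correlated copy of $\bz$. Both systems have the left variables $(v,\by)$. The anchored system has right variables $(u,\bx,d)$ of type $d$, and the sampled constraint is ``$(v,\by)=d$ and $(u,\bx,d)=s$''. The difference system has right variables $(u,\bx)$, and the sampled constraint is $(v,\by)-(u,\bx)=a$. Both have polynomial size, since $R$ and $m$ are constants.

\emph{Satisfiable formulas.} Let $\omega$ attain the value of the game. Give $(v,\by)$ the value $\by_{\omega(v)}$, and give $(u,\bx,d)$ and $(u,\bx)$ the value $\bx_{\omega(u)}$. With probability at least $\rho/3$, the edge is satisfied and coordinate $\omega(v)$ is kept. This event is independent of $(\bx,d,s)$, and it implies $\by_{\omega(v)}\equiv\bx_{\omega(u)}+a\pmod R$. The anchored constraint then holds if $\bx_{\omega(u)}=s$, which has probability $1/R$. The difference constraint holds if $\bx_{\omega(u)}+a\le R-1$, which has probability at least $1/2$.

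\emph{Unsatisfiable formulas.} Fix an assignment of the anchored system. Let $F_{v,d}(\by)$ indicate that $(v,\by)$ has value $d$, and let $G_{u,d,s}(\bx)$ indicate that $(u,\bx,d)$ has value $s$. Give $v$ the list of coordinates $i$ with $I_i^{\le k}(F_{v,d})\ge\delta$ for some $d$. Give $u$ the list of coordinates $i$ with $I_i^{\le k}(G_{u,d,s})\ge\delta$ for some $d$ and $s$. These lists have at most $Rk/\delta$ and $R^2k/\delta$ members, respectively.

Call an edge \emph{matched} if $\pi_{vu}$ maps a member of the list of $v$ into the list of $u$. Choosing $\omega$ at random from the nonempty lists satisfies each matched edge with probability at least $\delta^2/(R^3k^2)$. So the matched edges have total probability at most $\varepsilon$.

Now fix an unmatched edge. For each $d$ and $s$, Fact~B applies to $F_{v,d}$ and to $G_{u,d,s}$ regarded as a function of $\bz$. Moreover, the average of $\E F_{v,d}\cdot\E G_{u,d,s}$ over $d$ and $s$ is exactly $R^{-2}$. By concavity, the constraint holds with probability at most
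\[
R^{-2/(1+\rho)}+\varepsilon\le R^{-2+2\rho}+\varepsilon=4R^{-2}+\varepsilon .
\]
Adding the matched edges gives $\val\le5/R^2$.

An assignment of the difference system defines one of the anchored system by ignoring the type. The number $s$ is uniform and independent of $(v,u,\bx,\by,a)$. If the difference constraint holds and $s$ equals the value of $(u,\bx)$, then the anchored constraint holds. Hence the difference system has value at most $R\cdot5/R^2$.
\end{proof}

\begin{lemma}\label{lem:sparse}
Fix $\gamma>0$ and let $h=\lceil12\log R/\gamma\rceil$. From a system with $N$ variables, one can construct in randomized polynomial time a list of constraints of the same kind in which every variable occurs at most $200h$ times. Let $\mathrm{opt}$ be the largest number of listed constraints that can hold simultaneously. With probability at least $0.9$, we have $\mathrm{opt}\le2\gamma hN$ if $\val\le\gamma$, and $\mathrm{opt}\ge\val\cdot hN/4$ if $\val>\gamma$.
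\end{lemma}
\begin{proof}
Let $p_v$ be the probability that a random constraint involves the variable $v$. Make $\lceil Np_v\rceil$ copies of $v$, with the same side and type as $v$. There are at most $3N$ copies in total. Sample $hN$ constraints independently, and in each one replace both variables by independent uniform copies. A given copy occurs in a given sample with probability at most $1/N$. Finally, delete every constraint that involves a copy occurring more than $200h$ times.

Suppose $\val\le\gamma$. An assignment to the copies defines a random assignment to the original variables, so it satisfies each sample with probability at most $\gamma$. By the Chernoff bound, it satisfies more than $2\gamma hN$ samples with probability at most $e^{-\gamma hN/3}\le R^{-4N}$. There are at most $R^{3N}$ assignments, and $R^{-N}\le1/16$.

Suppose $\val>\gamma$, and give every copy the value of its variable in an optimal assignment. The expected number of satisfied samples is $\mu=\val\cdot hN\ge48$. At least $\mu/2$ are satisfied, except with probability $e^{-\mu/8}\le e^{-6}$. Conditional on any one sample, each of its two copies occurs in at most $h$ other samples in expectation. By Markov's inequality, that sample is deleted with probability at most $1/100$. So more than $\mu/4$ satisfied samples are deleted with probability at most $0.04$.
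\end{proof}

In both encodings below, each variable becomes a pool with its own inputs. Each listed constraint becomes an output adjacent to the pools of its two variables. A pool therefore feeds as many outputs as its variable has occurrences. Lower quality bounds, and all capacities other than those of the outputs, are chosen so that they are redundant. For a given output, $x$ and $x'$ denote the flows from its left and right pools, and $X=x+x'$.

\subsection{Proof of Theorem~\ref{thm:lower1}}

The remaining step is to encode anchored constraints. Each output will have an implicit price for the attribute, and at that price each of its two pools has a unique best input. The types allow a single price to select the required input in both pools.

\begin{lemma}\label{lem:gad1}
A list of anchored constraints can be encoded with one attribute so that $z^*=\mathrm{opt}$.
\end{lemma}
\begin{proof}
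Each pool has inputs $k\in[R]$, with qualities $\lambda_k$ and costs $c_k=\theta_1+\dots+\theta_k$, where $c_0=0$ and
\[
\begin{aligned}
\lambda_k&=-R-k,&\theta_k&=kR&&\text{in a left pool},\\
\lambda_k&=2R-k,&\theta_k&=dR+k&&\text{in a right pool of type }d.
\end{aligned}
\]
Consider the constraint ``$v=d$ and $u=s$'', where $d=d(u)$. Call input $d$ of the left pool and input $s$ of the right pool \emph{wanted}. Put $\sigma=dR+s+\frac12$. In both pools,
\[
(c_k+\sigma\lambda_k)-(c_{k-1}+\sigma\lambda_{k-1})=\theta_k-\sigma .
\]
This is at most $-\frac12$ up to and including the wanted index, and at least $\frac12$ after it. So the wanted input minimizes $c_k+\sigma\lambda_k$, with a margin of at least $\frac12$.

Give the output upper bound $0$ and capacity $20$. Give each of its two arcs the revenue $\frac1{20}+\min_k(c_k+\sigma\lambda_k)$, where the minimum is over the inputs of that arc's pool. If the pool has composition $q$ and quality $t$, the unit profit on the arc is $\frac1{20}-D+\sigma t$, where
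\[
D=\sum_kq_k(c_k+\sigma\lambda_k)-\min_k(c_k+\sigma\lambda_k)\ \ge\ \frac{1-q_{\mathrm{wanted}}}2 .
\]
With primes for the right pool, the profit of the output is
\begin{equation}\label{eq:profit1}
\frac X{20}-xD-x'D'+\sigma(xt+x't'),
\end{equation}
and its quality constraint is $xt+x't'\le0$. So the profit is at most one. It equals one if both pools contain only their wanted inputs, $X=20$ and $xt+x't'=0$. Hence $z^*\ge\mathrm{opt}$.

Conversely, suppose \eqref{eq:profit1} is positive. We have $t\in[-2R,-R]$ and $t'\in[R,2R]$, so the quality constraint gives $x'\le2x$, and thus $x\ge X/3$. If $x'\le x/4$, then $\sigma(xt+x't')\le-xR/4\le-X/20$, a contradiction. So both flows are at least $X/5$. This forces $D,D'<\frac14$, so each wanted input makes up more than half of its pool. Assign to each variable the index of an input with the largest share in its pool. This satisfies the constraint of every profitable output, so $z^*\le\mathrm{opt}$.
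\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower2}}

A second attribute can fix the ratio of the two flows. The first attribute then enforces an equation between the two pools.

\begin{lemma}\label{lem:gad2}
A list of difference constraints can be encoded with two attributes so that $\mathrm{opt}\le z^*\le2\,\mathrm{opt}$. Each pool has two inputs, and costs and revenues depend only on the input and the output, respectively.
\end{lemma}
\begin{proof}
A left pool has inputs of quality $(0,1)$ and $(R-1,1)$. A right pool has inputs of quality $(0,-1)$ and $(1-R,-1)$. The pools thus have qualities $(t,1)$ and $(-t',-1)$ with $t,t'\in[0,R-1]$. An input of quality $(\lambda^1,\lambda^2)$ has cost $-\lambda^1-R\lambda^2$. The output of the constraint $v-u=a$ has upper bounds $(a/2,0)$, capacity $4$ and revenue $\frac14-\frac a2$. Adding one constant to all costs and revenues would make them positive without changing any profit.

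The slacks of the two quality constraints are
\[
s_1=\frac{Xa}2-(xt-x't')\ge0,\qquad s_2=x'-x\ge0,
\]
and the profit of the output is $X/4-s_1-Rs_2\le1$. If $t-t'=a$, then $x=x'=2$ gives profit one. Hence $z^*\ge\mathrm{opt}$.

Conversely, $s_1=\frac X2(a-t+t')+\frac{s_2}2(t+t')$. If the profit is positive, then
\[
\frac X2\,|t-t'-a|\le s_1+Rs_2<\frac X4,
\]
so $|t-t'-a|<\frac12$. Choose one $\xi$ uniformly from $[0,1)$, and give the variables the values $\lfloor t+\xi\rfloor$ and $\lfloor t'+\xi\rfloor$, which lie in $[R]$. The constraint of each profitable output then holds with probability at least $\frac12$. So $z^*\le2\,\mathrm{opt}$.
\end{proof}

\section{Conclusions}\label{sec:concl}

For every fixed number of attributes, we have found the smallest gap of a tractable bound for the pooling problem, up to logarithmic factors in $\Delta$. With two or more attributes, the worst case of the $pq$-relaxation is essentially the best possible. Guarantees of a better order must then rely on further structure in the instances. With one attribute the gap drops to order $\sqrt\Delta$, but inequalities derived from one output at a time cannot achieve this.

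The results concern worst-case behavior. We have not optimized the constant in Theorem~\ref{thm:upper}, the program \eqref{eq:lp} is large, and we have not tested it computationally. It would be useful to generate its columns on demand, or to extract cutting planes from \eqref{eq:lp2}. Two theoretical questions also remain. One is to remove the logarithmic factors. The other concerns the total number of outputs: our lower bounds are in terms of $\Delta$, and they do not exclude a factor $n^{1-\varepsilon}$, with $\varepsilon>0$ depending on $K$, for fixed $K\ge2$.

\end{document}
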